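\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Prob{\mathbb P}
\newcommand\Ex{\mathbb E}
\newcommand\Tree{\mathbb T}
\newcommand\cG{\mathcal G}
\newcommand\cF{\mathcal F}
\newcommand\Pcs{\mathsf P}
\newcommand\Cut{\mathsf{Cut}}
\newcommand\Ind{\mathbf 1}
\newcommand\Pair[2]{\langle #1,#2\rangle}
\newcommand\Case{\smallbreak\noindent$\blacktriangleright$\ }

\title{Coherent differentiation and the endogeny\\ of finite-state recursions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a recursive tree process, the state of each vertex of a random tree is a random function of the states of its children. The process is endogenous if the tree and the functions determine the state of the root. For tree automata on Galton--Watson trees, endogeny is the subject of Spencer's question: which solutions of a fixed point equation are probabilities of actual properties of trees? Johnson, Podder and Skerman answered it for two states and left the general case open. We answer it for any finite set of states and any offspring distribution. The process is endogenous if and only if the tree of pivotal vertices is almost surely finite. For finite rational data this can be decided in polynomial time. We also show that the growth rate of that tree, which decides the question for two states, does not decide it in general. The growth rate is defined by applying Ehrhard's coherent differentiation to the map which transforms couplings of the process.
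\end{abstract}

\section{Introduction}

Many properties of rooted trees satisfy a recursion on the children of the root. For instance, a tree contains an infinite binary subtree starting at its root iff at least two children of the root have the same property. On a Galton--Watson tree with Poisson offspring of mean $\lambda$, the probability $x$ of this property therefore satisfies
\[
  x=1-e^{-\lambda x}(1+\lambda x).
\]
For large $\lambda$ this equation has three solutions in $[0,1]$. The largest is the probability we started from, and $0$ is the probability of the empty property, which obeys the same recursion. Spencer asked whether the middle solution is also the probability of a set of trees obeying the recursion, see~\cite{JPS}. The question makes sense for every fixed point of every tree automaton.

The general setting is that of the \emph{recursive tree processes} of Aldous and Bandyopadhyay~\cite{AB}. Each vertex $v$ carries an independent random gate $g_v$, of random arity $N_v$, and the states of the vertices satisfy
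\[
  X_v=g_v(X_{v1},\dots,X_{vN_v}).
\]
Every distribution $\nu$ preserved by this recursion gives a stationary process. This process is \emph{endogenous} if the state of the root is a function of the gates, so that no randomness comes in from infinity. The fixed points which have a meaning in the sense of Spencer are exactly the endogenous ones. Endogeny is equivalent to the uniqueness of a fixed point for a map acting on couplings~\cite{AB,MSS}. That is a global property of a nonlinear map, and one would like a criterion that can be read from the gates.

Two such criteria are known for finite sets of states. Call a vertex \emph{pivotal} if changing its state, and recomputing the states of its ancestors, can change the state of the root. Johnson, Podder and Skerman~\cite{JPS} showed that the pivotal vertices form a multitype Galton--Watson tree, the \emph{pivot tree}. For automata with two states, under a moment condition on the offspring, they proved that endogeny holds iff the pivot tree is subcritical or critical. With more states they proved that subcriticality suffices, and left the classification open. Earlier, Warren~\cite{War} had studied finite-state processes on the binary tree, by means of a matrix indexed by pairs of states. He proved that its spectral radius decides endogeny away from the critical value. At the critical value he obtained endogeny under additional hypotheses of irreducibility and non-degeneracy.

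To our knowledge the general case has remained open. We settle it as follows (Theorem~\ref{th:main}).
\begin{quote}
\emph{A recursive tree process with finitely many states and finite arities is endogenous iff its pivot tree is almost surely finite.}
\end{quote}
There is no assumption of symmetry, monotonicity or irreducibility, and no moment condition.

We define the growth rate of the pivot tree using \emph{coherent differentiation}, introduced by Ehrhard~\cite{EhrA,EhrB} in order to differentiate programs in settings where most sums do not exist. A map $F$ is differentiated only at pairs $(x,u)$ whose sum is defined, and then the sum of $F(x)$ and $F'(x)\cdot u$ is defined as well. Couplings are such a setting: a coupling is the sum of its diagonal part and of its off-diagonal part. The derivative at this pair describes what happens when exactly one child is perturbed, and its iterates count pivotal vertices.

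\subsection{Contents}

\subsubsection{Semantic motivations}
After the definitions of Section~\ref{sec:prelim}, we recall in Section~\ref{sec:sem} the small part of coherent differentiation that we use. It yields a growth rate $\rho$ for the pivot tree. Since derivatives at summable pairs are always finite, the rate can be defined and used without any moment condition. Section~\ref{sec:super} deals with $\rho>1$. For the binary tree, the failure of endogeny in this case is Warren's result.

\subsubsection{Metrics and rigidity}
The main difficulty is the critical case $\rho=1$, when the derivative is reducible. The expected number of pivotal vertices at depth $n$ can then be unbounded although the pivot tree is finite. In Section~\ref{sec:metrics} we build metrics on the states which the derivative does not expand, and we use them twice.

First they turn the Efron--Stein inequality into an equality, which shows that a finite pivot tree implies endogeny. Influences of variables and orthogonal decompositions were already applied to endogeny in~\cite{JPS,War}.

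Then they turn a union bound into an equality. So a sum produced by the Leibniz rule has at most one non-zero term, a property we call \emph{rigidity}. This resembles the determinism proof of~\cite{EhrB}, where a bound on the total mass of integer-valued summands leaves room for only one of them.

\subsubsection{Completeness of the criterion}
In Section~\ref{sec:complete} we prove that an infinite pivot tree prevents endogeny. Rigidity allows us to perturb all the vertices of a level at once while the root moves at a bounded, non-zero rate. The idea of a dynamics on the boundary with the gates held fixed comes from~\cite{War}.

\subsubsection{Decidability and the critical case}
In Section~\ref{sec:decide} we give a polynomial time algorithm. We also construct a tree automaton, in the exact setting of Spencer's question, which is critical and not endogenous. So the two-state criterion of~\cite{JPS} does not extend as it stands.

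\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Throughout, $S$ is a finite set of $s$ \emph{states} and $E=\{(a,b)\in S^2\mid a\neq b\}$ is the set of \emph{pairs}. Vectors and matrices indexed by $E$ have entries in $[0,\infty]$, with $0\cdot\infty=0$, and are ordered entrywise. We set $\Pair du=\sum_{p\in E}d(p)u(p)$. The transpose of $A$ is $A^{\mathsf T}$, its restriction to $C\times C$ is $A_C$, and $r(A)$ is its spectral radius when its entries are finite. A vector on $E$ is extended by $0$ to the diagonal, and a vector on $C\subseteq E$ is extended by $0$ to $E$.

If $y$ is a family of states, $y[v:=c]$ is the family in which the coordinate $v$ has been given the value $c$.

For $U\subseteq\Sigma\subseteq S$, the \emph{cut} $\delta_U$ is the function $(a,b)\mapsto|\Ind_U(a)-\Ind_U(b)|$ on $\Sigma^2$. We write $\Cut(\Sigma)$ for the convex cone generated by the cuts. It is closed, being finitely generated, and its elements are symmetric and satisfy the triangle inequality. The discrete metric $d_0=\frac12\sum_a\delta_{\{a\}}$ belongs to $\Cut(S)$. If $d\in\Cut(S)$ and $h:S\to S$, then $(a,b)\mapsto d(h(a),h(b))$ belongs to $\Cut(S)$.

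We need the Efron--Stein inequality~\cite{ES} with its case of equality.

\begin{lemma}\label{lem:es}
Let $Y=(Y_v)$ be a finite family of independent variables with finite supports, let $Y'$ be an independent copy, and let $f$ be a real function. Then
\[
  \Ex\,(f(Y)-f(Y'))^2\le\sum_v\Ex\,(f(Y)-f(Y[v:=Y'_v]))^2 .
\]
Equality holds iff, on the product of the supports, $f$ is a constant plus a sum of functions of one coordinate.
\end{lemma}
\begin{proof}
In terms of the orthogonal Hoeffding decomposition $f=\sum_Af_A$, the two sides are $2\sum_{A\ne\emptyset}\|f_A\|^2$ and $2\sum_A|A|\,\|f_A\|^2$.
\end{proof}

\subsection{Recursive tree processes}

\begin{definition}
A \emph{system} on $S$ consists of:
\begin{itemize}
\item a countable set $\Omega$ of \emph{gates}, each gate $\omega$ having an arity $N_\omega\in\{0,1,2,\dots\}$ and a map $g_\omega:S^{N_\omega}\to S$;
\item a probability distribution $\Pi$ on $\Omega$ with full support;
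\item a probability distribution $\nu$ on $S$ with full support, such that $g_\omega(Y_1,\dots,Y_{N_\omega})$ has law $\nu$ when $\omega\sim\Pi$ and the $Y_i\sim\nu$ are all independent.
\end{itemize}
\end{definition}

Countability and full support are not restrictions.\footnote{There are only countably many maps $S^N\to S$ with $N$ finite. Any further information carried by the gates is independent of the states once these maps are known. If $\nu$ does not have full support, replace $S$ by its support.}

Give an independent gate $\omega_v\sim\Pi$ to every finite word $v$ of positive integers. The tree $\Tree$ contains the empty word $\emptyset$ and, with each $v$, its children $v1,\dots,vN_{\omega_v}$. Let $\Tree_n$ be the finite set of its vertices of depth $n$. Let $\cG_n$ be the $\sigma$-field generated by the gates of its vertices of depth less than $n$, and let $\cG=\bigvee_n\cG_n$. Composing these gates gives a $\cG_n$-measurable map $\Phi_n:S^{\Tree_n}\to S$.

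By Kolmogorov's extension theorem there is a process $(X_v)_{v\in\Tree}$, unique in law, with two properties:
\begin{itemize}
\item $X_v=g_{\omega_v}(X_{v1},\dots,X_{vN_{\omega_v}})$ for all $v\in\Tree$;
\item given $\cG_n$, the $X_v$ for $v\in\Tree_n$ are independent with law $\nu$.
\end{itemize}
The system is \emph{endogenous} if $X_\emptyset$ is almost surely equal to a $\cG$-measurable variable. By martingale convergence, this means that $\Prob(X_\emptyset=a\mid\cG_n)\to\Ind\{X_\emptyset=a\}$ in $L^2$ for each state $a$.

Let $\cF_n$ be generated by $\cG_n$ and $(X_v)_{v\in\Tree_n}$. Its atoms are the \emph{configurations of depth $n$}. Every choice of the gates at depths less than $n$ and of a family $y\in S^{\Tree_n}$ is a configuration of positive probability. The definition of $X$ gives the following \emph{branching property}. Given $\cG_n$, the subtrees rooted at the vertices of $\Tree_n$, with their gates and states, are independent copies of the whole process. Hence given $\cF_n$ they are still independent, each being conditioned on the state of its root.

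\begin{remark}
The setting of~\cite{JPS} is the case where there is at most one gate of each arity and its map is symmetric. The gates then carry the same information as the tree. An \emph{interpretation} of $\nu$ is a measurable function from trees to $S$ which has law $\nu$ and almost surely obeys the recursion. Applying an interpretation to all subtrees gives a process with the two properties above. So an interpretation exists iff the system is endogenous.
\end{remark}

\subsection{Pivotal vertices and threads}

A vertex $v\in\Tree_n$ is \emph{pivotal} if there is a state $e$ such that
\[
  \Phi_n\bigl((X_w)_{w\in\Tree_n}[v:=e]\bigr)\neq X_\emptyset .
\]
The parent of a pivotal vertex is pivotal, so these vertices form a tree, the \emph{pivot tree}.

A \emph{thread} of length $n\le\infty$ is a path $\emptyset=v_0,v_1,\dots$ with $n$ edges going down in $\Tree$, together with states $e_j\ne X_{v_j}$ satisfying the following condition. If $X_{v_{j+1}}$ is replaced by $e_{j+1}$ among the arguments of the gate of $v_j$, then this gate outputs $e_j$. We call $e_0$ the \emph{head} of the thread. A finite thread is determined by its last vertex and its last state, and a vertex is pivotal iff it ends a thread. By K\"onig's lemma, the pivot tree is infinite iff there is an infinite thread.

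Given $C\subseteq E$, a \emph{$C$-thread} is a thread all of whose pairs $(X_{v_j},e_j)$ lie in $C$. We say that $C$ \emph{survives} if an infinite $C$-thread exists with positive probability.

\begin{definition}
A set $C\subseteq E$ is \emph{rigid} if, in every configuration of every depth $n$, any two $C$-threads of length $n$ with the same head end at the same vertex.
\end{definition}

If $C$ is rigid, then in every configuration of depth $n$ the $C$-threads of length $n$ end at no more than $s$ vertices, and there are at most $s^2$ such threads.

\section{Semantic motivations}\label{sec:sem}

\subsection{Summable pairs}

For a finite set $I$, let $\Pcs I$ be the set of vectors $x\in[0,1]^I$ whose mass $|x|=\sum_ix(i)$ is at most $1$. It is a probabilistic coherence space~\cite{DE}. The morphisms $F:\Pcs I\to\Pcs J$ that we consider are the maps given by power series with non-negative coefficients.

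Two elements $x,u$ of $\Pcs I$ are \emph{summable} if $x+u\in\Pcs I$. The coherent differential of $F$ sends such a pair to $(F(x),F'(x)\cdot u)$, where $F'(x)\cdot u$ collects the terms of degree $1$ in $u$ in the expansion of $F(x+u)$~\cite{EhrA,EhrB}. All the terms of this expansion are non-negative, so
\begin{equation}\label{eq:coh}
  F(x)+F'(x)\cdot u\le F(x+u).
\end{equation}
Thus the differential maps summable pairs to summable pairs. It does so even when the derivative of $F$ is infinite at points of mass $1$, as for the function $1-\sqrt{1-x}$ discussed in~\cite{EhrB}. We use nothing else from the general theory.

\subsection{The differential of the two-point map}

A system defines a morphism $T:\Pcs(S^2)\to\Pcs(S^2)$, which applies the same gate to two families of inputs:
\[
  T(\pi)(a,b)=\sum_\omega\Pi(\omega)\sum_{\substack{y,y'\in S^{N_\omega}\\ g_\omega(y)=a,\ g_\omega(y')=b}}\ \prod_{i=1}^{N_\omega}\pi(y_i,y'_i).
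\]
Any $\pi\in\Pcs(S^2)$ is the sum of its diagonal part $x$, seen as an element of $\Pcs S$, and of its off-diagonal part $u$, a vector on $E$. By the Leibniz rule, the off-diagonal part of $T'(x)\cdot u$ is $M[x]\,u$, where
\[
  M[x]\bigl((a,b),(c,e)\bigr)=\sum_\omega\Pi(\omega)\sum_{i=1}^{N_\omega}\ \sum_y\ \prod_{j\ne i}x(y_j).
\]
The last sum ranges over the families $(y_j)_{j\neq i}$ such that $g_\omega(y[i:=c])=a$ and $g_\omega(y[i:=e])=b$.

\begin{lemma}\label{lem:coh}
The off-diagonal part of $T(x+u)$ is at least $M[x]\,u$. If $|x|<1$ then all the entries of $M[x]$ are finite.
\end{lemma}
\begin{proof}
The first statement follows from~\eqref{eq:coh}. For the second, apply the first to the vector $u$ of mass $1-|x|$ concentrated on one pair.
\end{proof}

We set $M=M[\nu]$. For $0<\theta<1$ we set $M_\theta=M[\theta\nu]$, which amounts to giving the weight $\theta^{N-1}$ to gates of arity $N$. The matrices $M_\theta$ are finite and increase to $M$, which may have infinite entries. The \emph{growth rate} of the system is
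\[
  \rho=\sup_{\theta<1}r(M_\theta)\in[0,\infty].
\]
If $M$ is finite then $\rho=r(M)$. Notice that
\begin{equation}\label{eq:transpose}
  (M^{\mathsf T}d)(c,e)=\sum_\omega\Pi(\omega)\sum_{i=1}^{N_\omega}\Ex\,d\bigl(g_\omega(Y[i:=c]),\,g_\omega(Y[i:=e])\bigr),
\end{equation}
where the $Y_j$ are independent with law $\nu$. The next lemma is the chain rule for the iterates of $T$.

\begin{lemma}\label{lem:chain}
Let $Y=(Y_v)_{v\in\Tree_n}$ be independent with law $\nu$ given $\cG_n$. For every vector $w$ on $E$ and every $(a,b)\in E$,
\[
  (M^nw)(a,b)=\Ex\sum_{v\in\Tree_n}\sum_{(c,e)\in E}w(c,e)\,\Ind\{\Phi_n(Y[v:=c])=a,\ \Phi_n(Y[v:=e])=b\}.
\]
The same formula gives $M_C^nw$ if we keep only the terms in which all the pairs computed along the path from $v$ to the root lie in $C$. It gives $M_\theta^nw$ if each term is multiplied by $\theta^{N-1}$ for every strict ancestor of $v$, where $N$ is the arity of that ancestor.
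\end{lemma}
\begin{proof}
By induction on $n$, the case $n=0$ being trivial. Group the terms according to the gate of the root and to the child $i$ of the root whose subtree contains $v$. The other children compute independent states with law $\nu$. Since $a\neq b$, the two states computed at $i$ are distinct. Applying the inductive hypothesis to the subtree of $i$ gives $M(M^{n-1}w)$. The two variants are proved in the same way.
\end{proof}

Set $w_0(c,e)=\nu(c)$. By Lemma~\ref{lem:chain}, the expected number of threads of length $n$ is $\Pair{d_0}{M^nw_0}$. A vertex ends at most $s$ threads. So when $M$ is finite, $\rho$ is the exponential growth rate of the expected number of pivotal vertices at depth $n$.

We draw an \emph{edge} from $(c,e)$ to $(a,b)$ when $M((a,b),(c,e))>0$. This means that some gate, with its other arguments fixed, maps $c$ to $a$ and $e$ to $b$. A \emph{class} is a strongly connected component of this graph on $E$. A class $C$ is \emph{critical} if $M_C$ is finite and $r(M_C)=1$.

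\section{The supercritical case}\label{sec:super}

\begin{proposition}\label{prop:super1}
If $\rho>1$, the system is not endogenous.
\end{proposition}
\begin{proof}
Choose $\theta<1$ with $\lambda=r(M_\theta)>1$. By the Perron--Frobenius theorem there is a non-negative $\ell\neq0$ with $M_\theta^{\mathsf T}\ell=\lambda\ell$.

Let $\pi_n=T^n(\nu\otimes\nu)$, with diagonal part $x_n$ and off-diagonal part $u_n$. It is the law of the outputs of $\Phi_n$ on two independent families of inputs, so
\[
  \pi_n(a,b)=\Ex\bigl[\Prob(X_\emptyset=a\mid\cG_n)\,\Prob(X_\emptyset=b\mid\cG_n)\bigr].
\]
In particular $x_n(a)\ge\nu(a)^2>0$. Hence $M[x_n]$ has the same non-zero entries as $M_\theta$, and $M[x_n]\ge\gamma_nM_\theta$ for some $\gamma_n>0$. By Lemma~\ref{lem:coh},
\[
  \Pair\ell{u_{n+1}}\ge\gamma_n\lambda\Pair\ell{u_n}.
\]
As $u_0$ is positive on $E$, all the numbers $\Pair\ell{u_n}$ are positive.

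If the system were endogenous, we would have $u_n\to0$ and $x_n\to\nu$. For large $n$ we would have $x_n\ge\theta\nu$, so we could take $\gamma_n=1$. Then $\Pair\ell{u_n}\to\infty$, a contradiction.
\end{proof}

The branching structure used in the next proof is the one described in~\cite{JPS}.

\begin{proposition}\label{prop:super2}
If $\rho>1$, the pivot tree is infinite with positive probability.
\end{proposition}
\begin{proof}
Let $\theta$ and $\lambda$ be as above. Independently, declare each vertex of arity $N\geq1$ \emph{open} with probability $\theta^{N-1}$. Keep only the pivotal vertices all of whose strict ancestors are open.

Give to $v$ the type $(X_v,B_v)$, where $B_v$ is the set of states at $v$ which change the state of the root. If $g$ is the map of $v$ and $y$ is the family of states of its children, then
\[
  B_{vi}=\{e\mid g(y[i:=e])\in B_v\}.
\]
By the branching property, the kept vertices therefore form a Galton--Watson tree with finitely many types. Let $A$ be its mean matrix, restricted to the types which occur with positive probability. It is finite because $N\theta^{N-1}$ is bounded.

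By Lemma~\ref{lem:chain}, the expected size of generation $n$ is at least
\[
  s^{-1}\Pair{d_0}{M_\theta^nw_0}\ge s^{-1}\lambda^n\min_a\nu(a).
\]
Hence $r(A)>1$. Since $A$ is non-negative, some power $A^m$ then has a diagonal entry greater than $1$, at a type $\tau$ say. Start from a vertex of type $\tau$, take its descendants of type $\tau$ at distance $m$, and repeat. This is a single-type Galton--Watson process of mean greater than $1$, so it survives with positive probability.
\end{proof}

\section{Superharmonic metrics}\label{sec:metrics}

\subsection{Existence}

\begin{definition}
A \emph{superharmonic metric} is a vector $d:E\to[0,\infty]$ which is a pointwise limit of elements of $\Cut(S)$ and satisfies $M^{\mathsf T}d\le d$.
\end{definition}

Such a $d$ is symmetric and satisfies the triangle inequality. It may take the values $0$ and $\infty$ on pairs of distinct states. If it is finite on $\Sigma^2$, then its restriction to $\Sigma^2$ belongs to $\Cut(\Sigma)$, since this cone is closed.

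\begin{lemma}\label{lem:metric}
Assume that $\rho\le1$ and let $D\subseteq E$ be non-empty. There is a superharmonic metric $d$ whose maximum on $D$ is $1$.
\end{lemma}
\begin{proof}
For $\theta<1$ we have $r(M_\theta)\le1$, so the series
\[
  d_\theta=\sum_{n\ge0}\theta^n(M_\theta^{\mathsf T})^nd_0
\]
converges. Its sum satisfies $d_\theta\ge d_0$ and $\theta M_\theta^{\mathsf T}d_\theta\le d_\theta$. Formula~\eqref{eq:transpose}, with the weights $\theta^{N_\omega-1}$, shows that $M_\theta^{\mathsf T}$ preserves $\Cut(S)$. Hence $d_\theta\in\Cut(S)$.

Divide $d_\theta$ by its maximum on $D$. By compactness of $[0,\infty]^E$ there is a sequence $\theta_k\uparrow1$ along which the normalized vectors $d^{(k)}$ converge to some $d$. The maximum of $d$ on $D$ is $1$.

Fix $\theta<1$. For large $k$ we have $\theta_kM_\theta^{\mathsf T}d^{(k)}\le d^{(k)}$, and so $M_\theta^{\mathsf T}d\le d$. Letting $\theta\uparrow1$ gives $M^{\mathsf T}d\le d$.
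\end{proof}

The freedom to choose $D$ is what replaces irreducibility. It selects the scale at which we look at the states, and pairs whose effect grows more slowly are put at distance $0$.

\subsection{Soundness of the criterion}

\begin{proposition}\label{prop:sound}
If $\rho\le1$ and the system is not endogenous, then the pivot tree is infinite with positive probability.
\end{proposition}
\begin{proof}
Let $P_v$ be the conditional law of $X_v$ given $\cG$, and let $X'$ be a copy of $X$ which is independent of $X$ given $\cG$. Let $\pi$ be the law of $(X_\emptyset,X'_\emptyset)$ and let $u$ be its off-diagonal part. The support $D$ of $u$ is non-empty, because the system is not endogenous. Take $d$ as in Lemma~\ref{lem:metric}. Then $0<\Pair du<\infty$.

Fix $n$, and let $Y$ and $Y'$ be the restrictions of $X$ and $X'$ to $\Tree_n$. The branching property has two consequences.
\begin{itemize}
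\item Given $\cG$, all the $Y_v$ and $Y'_v$ are independent, with laws $P_v$.
\item Given $\cG_n$, the couples $(Y_v,Y'_v)$ are independent, with law $\pi$.
\end{itemize}
By the second one and Lemma~\ref{lem:chain},
\begin{equation}\label{eq:upper}
\begin{aligned}
  \Ex\sum_{v\in\Tree_n}d\bigl(\Phi_n(Y),\Phi_n(Y[v:=Y'_v])\bigr)
  &=\Pair d{M^nu}\\
  &\le\Pair du=\Ex\,d\bigl(\Phi_n(Y),\Phi_n(Y')\bigr).
\end{aligned}
\end{equation}

We now condition on $\cG$. Let $\Sigma$ be the support of $P_\emptyset$. It is the image under $\Phi_n$ of the product of the supports of the $P_v$, for $v\in\Tree_n$. Almost surely all the pairs of distinct elements of $\Sigma$ lie in $D$. So on $\Sigma^2$ we can write
\[
  d=\sum_U\alpha_U\delta_U,
\]
where $U$ ranges over the non-empty proper subsets of $\Sigma$ and the coefficients $\alpha_U\ge0$ depend only on $\Sigma$.

Apply Lemma~\ref{lem:es}, conditionally on $\cG$, to each function $f_U=\Ind_U\circ\Phi_n$. Summing with the weights $\alpha_U$ and taking expectations gives the reverse of the inequality~\eqref{eq:upper}, whose two sides are finite. So, almost surely, equality holds in Lemma~\ref{lem:es} for every $U$ with $\alpha_U>0$.

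Let $H$ be the event that $d$ is not identically $0$ on $\Sigma^2$. It does not depend on $n$, and it has positive probability since $\Pair du>0$. On $H$ there is a $U$ with $\alpha_U>0$. On the product of the supports, $f_U$ is non-constant, and it is a constant plus a sum of functions of one coordinate. One of these functions is non-constant, say that of the coordinate $v$. Then at every point of the product, and in particular at $Y$, some change of the coordinate $v$ changes $f_U$. So $v$ is pivotal.

Thus, almost surely on $H$, there is a pivotal vertex at every depth.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Let $C\subseteq E$ induce a strongly connected subgraph, and assume that $C$ survives. Let $d:E\to[0,\infty]$ satisfy $M^{\mathsf T}d\le d$, with $0<d<\infty$ on $C$. Then:
\begin{enumerate}
\item $M_C$ is finite and $r(M_C)=1$;
\item $C$ is rigid;
\item if there is an edge from a pair of $C$ to a pair $p\notin C$, then $d(p)=0$.
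\end{enumerate}
\end{lemma}
\begin{proof}
For $(a,b)\in C$, let $q(a,b)$ be the probability that $X_\emptyset=a$ and that there is an infinite $C$-thread with head $b$. We have $q\ne0$, since $C$ survives. If $q(c,e)>0$ and there is an edge from $(c,e)$ to $(a,b)\in C$, then $q(a,b)>0$ by the branching property. Hence $q$ is positive on $C$.

Let $Z_n(b)$ be the number of $C$-threads of length $n$ with head $b$ which extend to an infinite $C$-thread. By the branching property and Lemma~\ref{lem:chain},
\[
  q(a,b)=\Prob\bigl(X_\emptyset=a,\ Z_n(b)\ge1\bigr)\le\Ex\bigl[Z_n(b)\,\Ind\{X_\emptyset=a\}\bigr]=(M_C^nq)(a,b).
\]
Therefore
\[
  \Pair dq\le\Pair d{M_C^nq}\le\Pair d{M^nq}\le\Pair dq<\infty,
\]
and all these inequalities are equalities.

Since $d$ is positive on $C$, the first equality gives $M_C^nq=q$. With $n=1$, and because $q$ is positive on $C$, this proves (1).

It also gives $Z_n(b)\le1$ almost surely. Suppose that some configuration of depth $n$ had two $C$-threads with head $b$ ending at distinct vertices. Given this configuration, the subtrees of these two vertices are independent. Each thread extends to an infinite $C$-thread with positive probability, because $q$ is positive on $C$. So $Z_n(b)\geq2$ would have positive probability. This proves (2).

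The second equality, for $n=1$, says that $d(p)\,(Mq)(p)=0$ for all $p\notin C$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:class}
Assume that $\rho\le1$ and that the pivot tree is infinite with positive probability. Then there are a surviving class $C$ and a superharmonic metric $d$ with $0<d\le1$ on $C$. In particular, $C$ is critical and rigid.
\end{lemma}
\begin{proof}
Consecutive pairs of a thread are joined by an edge, so the pairs of an infinite thread eventually stay in one class. There are countably many words and finitely many classes. Hence there are a word $v$ and a class $C$ such that, with positive probability, $v\in\Tree$ and the subtree of $v$ has an infinite $C$-thread. By the branching property, $C$ survives.

Apply Lemma~\ref{lem:metric} with $D=C$. If $d$ vanishes at a pair, then $M^{\mathsf T}d\le d$ forces it to vanish at all the successors of that pair. As $C$ is strongly connected and $d$ is not identically $0$ on $C$, it is positive on $C$. The last statement follows from Lemma~\ref{lem:rigid}.
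\end{proof}

\section{Completeness of the criterion}\label{sec:complete}

An infinite thread gives a second solution of the recursion with the same gates. This does not contradict endogeny by itself, since the second solution could have a law singular with respect to that of $X$. We are going to produce a perturbation whose result has exactly the law of $X$.

\subsection{A quotient system}

We say that $C\subseteq E$ is \emph{closed} if every edge starting in $C$ ends in $C$. A \emph{congruence} is an equivalence relation $\sim$ on $S$ which is respected by all the maps $g_\omega$. It defines a quotient system, with the same $\Omega$ and $\Pi$, whose process is the image of $X$. A quotient of an endogenous system is endogenous.

\begin{lemma}\label{lem:quotient}
Assume that $\rho\le1$ and that the pivot tree is infinite with positive probability. Then some quotient system has a set of pairs which is closed, rigid and surviving.
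\end{lemma}
\begin{proof}
Take $C$ and $d$ as in Lemma~\ref{lem:class}, and write $c\sim e$ when $d(c,e)=0$. This is an equivalence relation by the triangle inequality. If $c\sim e$ then all the terms of~\eqref{eq:transpose} vanish. As $\Pi$ and $\nu$ have full support, this gives $g_\omega(y[i:=c])\sim g_\omega(y[i:=e])$ for all $\omega$, $i$ and $y$. Changing the arguments one at a time, we see that $\sim$ is a congruence.

We use bars for the objects of the quotient system. By the triangle inequality $d$ induces a vector $\bar d$, and $\bar M^{\mathsf T}\bar d\le\bar d$ by~\eqref{eq:transpose}. Since $d$ is positive on $C$, the image $\bar C$ of $C$ consists of pairs of distinct classes of states, and $0<\bar d\le1$ on $\bar C$. Edges inside $C$ are mapped to edges, and $C$-threads are mapped to $\bar C$-threads. So $\bar C$ is strongly connected and survives. By Lemma~\ref{lem:rigid}(2), applied to the quotient system, it is rigid.

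Consider an edge starting at $(\bar c,\bar e)$, where $(c,e)\in C$. It is witnessed by a gate and by values of its other arguments. Lifting these values to $S$ gives an edge from $(c,e)$ to a pair $p$ with $d(p)>0$, whose image is the end of the given edge. By Lemma~\ref{lem:rigid}(3) we have $p\in C$. So $\bar C$ is closed.
\end{proof}

\subsection{Perturbing the boundary}

\begin{lemma}\label{lem:state}
Let $C$ be rigid and surviving. There is a state $a$ such that, for every $n$, every configuration of depth $n$ in which the root has state $a$ contains a $C$-thread of length $n$.
\end{lemma}
\begin{proof}
Let $K$ be the event that there is no infinite $C$-thread, and let $\eta=\min_c\Prob(K\mid X_\emptyset=c)$.

By rigidity, at most $s$ vertices of $\Tree_n$ end a $C$-thread. If none of their subtrees has an infinite $C$-thread, then $K$ holds. So the branching property gives $\Prob(K\mid\cF_n)\ge\eta^s$. By martingale convergence, $\Ind_K\ge\eta^s$ almost surely. Since $C$ survives, this forces $\eta=0$.

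Choose $a$ with $\Prob(K\mid X_\emptyset=a)=0$. It has the required property, because every configuration has positive probability.
\end{proof}

\begin{proposition}\label{prop:noise}
If a system has a set of pairs $C$ which is closed, rigid and surviving, then it is not endogenous.
\end{proposition}
\begin{proof}
Let $a$ be given by Lemma~\ref{lem:state} and set $R=s^2$. Let $L$ be the generator of the continuous-time Markov chain on $S$ which jumps from $c$ to $e$ at rate $1$ for each $(c,e)\in C$.

Fix $n$ and the gates at depths less than $n$. Let the coordinates of $y(t)\in S^{\Tree_n}$ evolve as independent copies of this chain. When the current family is $y$, the output $\Phi_n(y(t))$ jumps at a rate equal to
\[
  \#\{(v,e)\mid (y_v,e)\in C\text{ and }\Phi_n(y[v:=e])\ne\Phi_n(y)\}.
\]
Because $C$ is closed, this is the number of $C$-threads of length $n$ in the configuration defined by $y$. So the rate is always at most $R$, by rigidity. It is at least $1$ when $\Phi_n(y)=a$.

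Assume that $\Phi_n(y(0))=a$. The probability that the output does not jump during $[0,t]$ is at least $e^{-Rt}$. The probability that it jumps at least once is at least $1-e^{-t}$. By the strong Markov property, the probability that it jumps exactly once is at least $(1-e^{-t})e^{-Rt}$. In the first case the output at time $t$ is $a$, and in the last case it is not. Therefore
\begin{equation}\label{eq:var}
  \operatorname{Var}\bigl(\Ind\{\Phi_n(y(t))=a\}\bigm|\cG_n,\,y(0)\bigr)\ge\kappa:=(1-e^{-t})e^{-2Rt}
  \quad\text{when }\Phi_n(y(0))=a .
\end{equation}

We now choose the initial law by running the chain backwards. The row vector $\nu'=\nu e^{-tL}$ has sum $1$. Since $\nu$ has full support, $\nu'$ is a probability distribution when $t$ is small. Fix such a $t>0$, small enough to have also $1-e^{-Rt}\le\nu(a)/2$. This choice does not depend on $n$.

Given $\cG_n$, let the coordinates of $y(0)$ be independent with law $\nu'$. Those of $y(t)$ are then independent with law $\nu$. So $\Phi_n(y(t))$ has the same conditional law as $X_\emptyset$ given $\cG_n$. The output jumps during $[0,t]$ with probability at most $1-e^{-Rt}$, and hence
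\[
  \Prob\bigl(\Phi_n(y(0))=a\bigr)\ge\nu(a)-(1-e^{-Rt})\ge\nu(a)/2 .
\]
Conditioning on a larger $\sigma$-field can only decrease the expected conditional variance. So~\eqref{eq:var} gives
\[
  \Ex\operatorname{Var}\bigl(\Ind\{X_\emptyset=a\}\bigm|\cG_n\bigr)\ge\kappa\,\nu(a)/2
\]
for all $n$. The left-hand side would tend to $0$ if the system were endogenous.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
For every system on a finite set of states, the following properties are equivalent.
\begin{enumerate}
\item The system is endogenous.
\item The pivot tree is almost surely finite.
\item $\rho\le1$ and no critical class is rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\rho>1$, the three properties fail, by Propositions~\ref{prop:super1} and~\ref{prop:super2}. So assume that $\rho\le1$.

\Case $(2)\Rightarrow(1)$ is Proposition~\ref{prop:sound}.

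\Case $(1)\Rightarrow(2)$. If (2) fails, then Lemma~\ref{lem:quotient} and Proposition~\ref{prop:noise} give a quotient system which is not endogenous. So (1) fails.

\Case $(3)\Rightarrow(2)$ follows from Lemma~\ref{lem:class}.

\Case $(2)\Rightarrow(3)$. Let $C$ be a critical and rigid class. By the Perron--Frobenius theorem there is a positive vector $w$ on $C$ with $M_Cw=w$. We scale it so that $w\le w_0$. By Lemma~\ref{lem:chain}, the expected number of $C$-threads of length $n$ is
\[
  \Pair{d_0}{M_C^nw_0}\ge\Pair{d_0}w>0 .
\]
By rigidity there are never more than $s^2$ of them. So for every $n$ the pivot tree reaches depth $n$ with probability at least $\Pair{d_0}w/s^2$, and (2) fails.
\end{proof}

\section{Decidability and the critical case}\label{sec:decide}

\subsection{An algorithm}

\begin{theorem}\label{th:decide}
Consider systems with finitely many gates, given by the tables of their maps, and with $\Pi$ and $\nu$ rational. Endogeny of such systems is decidable in polynomial time.
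\end{theorem}
\begin{proof}
We test property (3) of Theorem~\ref{th:main}. The matrix $M$ and its classes can be computed in polynomial time, and $\rho$ is the maximum of the $r(M_C)$ over the classes. For a class $C$, we have $r(M_C)\le1$ iff $M_Cw\le w$ has a solution with all entries at least $1$. We have $r(M_C)=1$ iff $M_Cw=w$ has such a solution. Both tests are linear programs.

It remains to test rigidity. Call $(a,b,b')$ a \emph{$C$-triple} if $(a,b)$ and $(a,b')$ lie in $C$. Such a triple is \emph{initial} if it has the form
\[
  \bigl(g_\omega(y),\ g_\omega(y[i:=e]),\ g_\omega(y[j:=e'])\bigr)
\]
with $i\ne j$, $(y_i,e)\in C$ and $(y_j,e')\in C$. The \emph{successors} of a $C$-triple $(c,e,e')$ are the $C$-triples of the form
\[
  \bigl(g_\omega(y[i:=c]),\ g_\omega(y[i:=e]),\ g_\omega(y[i:=e'])\bigr).
\]
We claim that $C$ is not rigid iff a triple with $b=b'$ is reachable from an initial triple.

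Two $C$-threads of the same length with distinct last vertices give an initial triple at the vertex where their paths separate. They give successive successors at the ancestors of that vertex. If the heads are equal, the triple at the root has $b=b'$.

Conversely, such a sequence of triples prescribes gates along a path, together with the states of the children of its vertices. Every state has positive probability, so these data can be completed into a configuration whose depth is the length of the sequence. This configuration has two $C$-threads with the same head and distinct last vertices.

So rigidity is a reachability problem in a graph with at most $s^3$ vertices, which can be built in polynomial time.
\end{proof}

\subsection{A critical automaton which is not endogenous}

A single gate computing the identity gives a trivial critical system which is not endogenous. The next result shows that this behaviour also occurs with symmetric gates and with branching at every vertex.

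\begin{theorem}\label{th:example}
There is a system with finitely many gates, all of them symmetric and of distinct arities at least $2$, which has $\rho=1$ and is not endogenous.
\end{theorem}
\begin{proof}
Let $k\geq128$ be large enough for $\varepsilon=\exp(-k/16384)$ to satisfy $2k\varepsilon<1$. The states are a dead state $\dagger$ and live states $(l,\beta)$, with a \emph{label} $l\in\{1,\dots,k\}$ and a \emph{bit} $\beta\in\{0,1\}$. The arity is uniform in $\{k+1,\dots,2k\}$.

Given $N$ arguments $y$, let $U(y)$ be the number of labels carried by exactly one argument. If $U(y)=0$, the gate of arity $N$ outputs $\dagger$. Otherwise it \emph{selects} the argument carrying the least such label, and outputs $(N-k,\beta)$, where $\beta$ is the bit of the selected argument. This map is symmetric.

\Case \emph{The fixed point.} Let $p\in[\frac1{2k},\frac1k]^k$. Let the arguments $Y_i$ be independent, equal to $(l,\beta)$ with probability $p_l/2$ and dead with the remaining probability. For $k<N\le2k$, a given label $l$ occurs exactly once with probability
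\[
  Np_l(1-p_l)^{N-1}\ge\tfrac12(1-\tfrac1k)^{2k}\ge\tfrac1{32}.
\]
So $\Ex\,U(Y)\ge k/32$. Changing one argument changes $U$ by at most $2$. The bounded differences inequality~\cite{McD} therefore gives
\[
  \Prob\bigl(U(Y)\le\Ex\,U(Y)-h\bigr)\le\exp(-h^2/4k)\qquad(h>0).
\]
Taking $h=k/64\ge2$, we obtain $\Prob(U(Y)\le2)\le\varepsilon$ for each arity.

The output has label $l$ with probability
\[
  p'_l=\tfrac1k\,\Prob\bigl(U(Y)\geq1\bigm| N=k+l\bigr)\in[\tfrac1{2k},\tfrac1k],
\]
and its bit is uniform given its label. By Brouwer's theorem, the continuous map $p\mapsto p'$ has a fixed point. It defines an invariant $\nu$. We have $\nu(\dagger)>0$, since the output is dead when all the arguments are equal.

\Case \emph{The growth rate.} Let $E_2$ be the set of pairs of live states which differ only in their bits, and let $E_1=E\setminus E_2$. Edges starting in $E_2$ end in $E_2$, so $\rho$ is the maximum of $r(M_{E_1})$ and $r(M_{E_2})$.

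The label of a live output depends only on the arity. So the outputs on $Y[i:=c]$ and $Y[i:=e]$ form a pair of $E_1$ only if one of them is dead, which requires $U(Y)\le2$. Hence the column sums of $M_{E_1}$ are at most $2k\varepsilon<1$, and $r(M_{E_1})<1$.

A live vertex has exactly one child whose bit affects its state, namely the selected child. This says that the restriction of $w_0$ to $E_2$ is a positive fixed vector of $M_{E_2}$. So $r(M_{E_2})=1$, and $\rho=1$.

\Case \emph{Failure of endogeny.} A selected child is live. So if the root is live, following the selected children and flipping their bits gives an infinite thread. We conclude by Theorem~\ref{th:main}.
\end{proof}

\section*{Conclusion}

We have characterized endogeny for all recursive tree processes with finitely many states and finite arities. This answers Spencer's question for every finite tree automaton and every offspring distribution: a fixed point has an interpretation iff its pivot tree is almost surely finite. Away from criticality, the spectral radius of a derivative gives the answer. At criticality, the answer depends on rigidity, a finite combinatorial property of the gates, and Theorem~\ref{th:example} shows that this condition cannot be omitted.

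\subsection*{Future work}

The finiteness of $S$ cannot simply be dropped. On the non-negative integers, take the unary gates $x\mapsto x+1$ and $x\mapsto\max(x-1,0)$, with probabilities $1/3$ and $2/3$. The stationary process is endogenous, since the state of the root is the maximum of a random walk read along the tree. Yet every vertex is pivotal, as one can give it a very large state. A criterion for countable sets of states would have to weight the changes according to $\nu$.

Our proof at criticality uses compactness and gives no rate for the convergence of $\Prob(X_\emptyset=a\mid\cG_n)$. When the arities are bounded, we expect a polynomial rate depending on the chains of critical classes. We also do not know the least number of states for which Theorem~\ref{th:example} holds.

\begin{thebibliography}{MSS18}

\bibitem[AB05]{AB}
D.~J. Aldous and A.~Bandyopadhyay.
A survey of max-type recursive distributional equations.
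\emph{Annals of Applied Probability}, 15(2):1047--1110, 2005.

\bibitem[DE11]{DE}
V.~Danos and T.~Ehrhard.
Probabilistic coherence spaces as a model of higher-order probabilistic computation.
\emph{Information and Computation}, 209(6):966--991, 2011.

\bibitem[Ehr23a]{EhrA}
T.~Ehrhard.
Coherent differentiation.
\emph{Mathematical Structures in Computer Science}, 33, 2023.

\bibitem[Ehr23b]{EhrB}
T.~Ehrhard.
A coherent differential PCF.
\emph{Logical Methods in Computer Science}, 19(4:7), 2023. arXiv:2205.04109.

\bibitem[ES81]{ES}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
\emph{Annals of Statistics}, 9(3):586--596, 1981.

\bibitem[JPS20]{JPS}
T.~Johnson, M.~Podder and F.~Skerman.
Random tree recursions: which fixed points correspond to tangible sets of trees?
\emph{Random Structures \& Algorithms}, 56(3):796--837, 2020.

\bibitem[McD89]{McD}
C.~McDiarmid.
On the method of bounded differences.
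In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[MSS18]{MSS}
T.~Mach, A.~Sturm and J.~M. Swart.
A new characterization of endogeny.
\emph{Mathematical Physics, Analysis and Geometry}, 21, 2018.

\bibitem[War04]{War}
J.~Warren.
Dynamics and endogeny for recursive processes on trees.
Preprint, arXiv, 2004.

\end{thebibliography}

\end{document}
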